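# A short proof of the Ozsváth–Szabó obstruction to unknotting number one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ozsváth and Szabó showed that the Goeritz form of an alternating knot with unknotting number one satisfies an evenness, a positivity and a symmetry condition. We prove their theorem from the basic formal properties of HF⁺. The exact triangle is used only to show that one map is injective. A nonzero minor of that map gives a matching of spin^c structures, the matching preserves order, and the symmetry follows. The proof uses no L-spaces, Euler characteristics, knot Floer homology or surgery formula.

## 1. Introduction

### The theorem

Let $Q$ be a negative-definite integral form of odd determinant on a lattice $\Lambda$. Let $q:\Lambda\to\Lambda^*$ be the associated map and $Q^*$ the dual form. A covector $\kappa\in\Lambda^*$ is *characteristic* if $\kappa(v)\equiv Q(v,v)\pmod 2$ for all $v$. For $\xi\in\operatorname{Coker}q$, put

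$$M_Q(\xi)=\max\Big\{\frac{Q^*(\kappa,\kappa)+\operatorname{rk}\Lambda}{4}\ :\ \kappa\text{ characteristic},\ [\kappa]=2\xi\Big\}.$$

This is the function defined in [12], where $\kappa$ is written as $q(v_0)+2v$ with $[v]=\xi$.

For an odd positive integer $D=2n-1$, set $k=\lfloor n/2\rfloor$. Thus $D=4k-1$ if $n$ is even, and $D=4k+1$ if $n$ is odd. Let

$$R=\begin{pmatrix}-n&1\\1&-2\end{pmatrix}.$$

Identify $\mathbb Z/D$ with $\operatorname{Coker}R$ by $i\mapsto[(i,0)]$, and put $\gamma_D(i)=M_R(i)$.

The white graph of an alternating diagram has a vertex for each white region and an edge for each crossing. Its *Goeritz form* is defined on the free abelian group on the vertices, modulo their sum. Ignoring loops, $Q(v,v)=-\deg v$, and for $v\ne w$, $Q(v,w)$ is the number of edges joining $v$ to $w$.

**Theorem 1.** *Let $K$ be an alternating knot with determinant $D$, and let $Q$ be the Goeritz form of an alternating diagram of $K$. If $K$ has unknotting number one, then there are an isomorphism $\phi:\mathbb Z/D\to\operatorname{Coker}q$ and a sign $\epsilon$ such that*

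$$T(i)=-\epsilon\,M_Q(\phi(i))-\gamma_D(i)$$

*has the following properties.*

- *(i) $T(i)\in2\mathbb Z$ for all $i$.*
- *(ii) $T(i)\ge0$ for all $i$.*
- *(iii) $T(i)=T(2k-i)$ for $1\le i<k$ if $D=4k-1$, and for $0\le i<k$ if $D=4k+1$.*

This contains the main theorem of Ozsváth and Szabó [12, Theorem 1.1], which asserts (iii) under the extra hypothesis $|M_Q(0)|\le\frac12$.

### Previous proofs

The known proofs have two substantial parts.

**The Goeritz formula.** The correction terms of the branched double cover $\Sigma(K)$ are the values of $M_Q$. Ozsváth and Szabó prove this by induction over resolutions of the diagram. They show that the covers are L-spaces and compare the skein exact triangle with an algebraic model; see [13] and [12, §2.8 and Proposition 3.2].

**The symmetry of half-integer surgeries.** The original proof [12, §4] compares a half-integer L-space surgery with an integer surgery. It turns inequalities into equalities by computing truncated Euler characteristics, by induction over rational slopes starting from zero-surgery. Gibbons [2] extended this comparison to other rational surgeries.

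The shortest proof of the symmetry known to me is that of Owens and Strle [8, Theorem 3]. It needs neither the L-space hypothesis nor the bound on $M_Q(0)$, and it also gives monotonicity. They deduce it from the Ni–Wu formula [7, Proposition 1.6]. That formula rests on knot Floer homology and the mapping cone theorem for rational surgeries [15].

McCoy [5] later characterized alternating knots with unknotting number one completely. His proof takes the Goeritz formula and the surgery constraints on correction terms as input.

### What is new

The statements in this paper are known. The contribution is a more elementary proof of each of the two parts.

1. We obtain the symmetry by squeezing the half-integer surgery between *both* neighbouring integer surgeries (§5). The two bounds agree by a short argument about increasing maps $\mathbb Z\to\mathbb Z$ (§4). This argument replaces both the Euler characteristic computation and the mapping cone. To my knowledge it is new.

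2. We obtain the Goeritz formula without an exact triangle, by adding the inequalities given by the two checkerboard surfaces (§3). The combinatorial fact behind this is due to Greene [4], who quotes the Goeritz formula as a separate input. We give a short proof of the part we need and observe that it implies the formula.

The only Floer theory used is (H1)–(H3) below, which the earlier proofs also use. Theorem 1 is proved in §§2–5. The optional §6 recovers the monotonicity of [12, Theorem 8.4] and [8, Theorem 3].

## 2. Background

Manifolds are smooth, compact and oriented. Closed three-manifolds are rational homology spheres, and Floer homology has coefficients in $\mathbb Z/2$. All cobordisms consist of 2-handles only. A *2-handlebody* is $B^4$ with 2-handles attached, and we regard it as a cobordism from $S^3$.

**(H1) Towers** [9, §4]. The image of $HF^\infty(Y,\mathfrak t)$ in $HF^+(Y,\mathfrak t)$ is called the *tower*. It is one-dimensional in each degree $d(Y,\mathfrak t)+2j$, for $j=0,1,2,\dots$, and zero in other degrees. We have
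$$d(Y,\bar{\mathfrak t})=d(Y,\mathfrak t)=-d(-Y,\mathfrak t).$$
The group $HF^+(S^3)$ equals its tower, and $d(S^3)=0$.

**(H2) Cobordism maps** [9, §9], [14, Theorem 7.1 and Lemma 8.2]. A spin^c cobordism $(Z,\mathfrak s)$ induces a map $F_{Z,\mathfrak s}$ on $HF^+$. If $Z$ is negative definite, this map has degree $(c_1(\mathfrak s)^2+b_2(Z))/4$ and sends the tower onto the tower. If $b_2^+(Z)>0$, it vanishes on the tower.

**(H3) Exactness** [10, Theorem 9.12]; see also [11]. For a knot $J\subset S^3$ and $n\ge2$, the sequence
$$HF^+(S^3)\longrightarrow HF^+(S^3_{n-1}(J))\longrightarrow HF^+(S^3_n(J))$$
is exact. Each arrow is $\sum_{\mathfrak s}F_{Z,\mathfrak s}$, where $Z$ changes one Dehn filling into the next by a 2-handle attached along the core of the filling torus.

### The defect

For a negative-definite cobordism $Z:Y_0\to Y_1$, define the *defect*

$$\delta(Z,\mathfrak s)=d(Y_1,\mathfrak s|_{Y_1})-d(Y_0,\mathfrak s|_{Y_0})-\frac{c_1(\mathfrak s)^2+b_2(Z)}4 .$$

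By (H2), the bottom element of the target tower is the image of a tower element of degree $d(Y_0,\mathfrak s|_{Y_0})+\delta(Z,\mathfrak s)$. This gives (D1) and (D2) below. Property (D3) follows from the definition and (H1).

- **(D1)** The defect is a nonnegative even integer.
- **(D2)** $F_{Z,\mathfrak s}$ sends the bottom element of the tower to the bottom element if the defect is zero, and to $0$ otherwise.
- **(D3)** Defects add under composition. The defect is unchanged when $Z$ is viewed upside down, as a cobordism $-Y_1\to-Y_0$.

Let $X$ be a 2-handlebody whose form $Q$ is negative definite with odd determinant. The class $c_1$ identifies $\operatorname{Spin}^c(X)$ with the characteristic covectors. The class $c_1/2$ identifies $\operatorname{Spin}^c(\partial X)$ with $H^2(\partial X)=\operatorname{Coker}q$. Therefore

$$d(\partial X,\xi)-M_Q(\xi)=\min_{[\kappa]=2\xi}\delta(X,\kappa)\ \in\ 2\mathbb Z_{\ge0}.\tag{1}$$

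## 3. The Goeritz formula

Let $Q$ and $Q'$ be the Goeritz forms of the white graph $G$ and of its planar dual, the black graph.

We use a classical construction [3], [1]. The double cover of $B^4$ branched along a pushed-in checkerboard surface is a 2-handlebody bounded by $\Sigma(K)$, and its intersection form is the corresponding signed Goeritz matrix. In an alternating diagram all crossings have the same incidence sign, and exchanging the colours reverses it. So for one orientation $Y$ of $\Sigma(K)$, the manifold $Y$ bounds a 2-handlebody with form $Q$, and $-Y$ bounds one with form $Q'$.

**Proposition 2.** *$d(Y,\xi)=M_Q(\xi)$ for all $\xi\in\operatorname{Coker}q$.*

*Proof.* By (1), $M_Q\le d(Y,\cdot)$ and $M_{Q'}\le d(-Y,\cdot)$. The correction terms of $Y$ and $-Y$ together sum to zero. It therefore suffices to prove

$$\sum_\xi M_Q(\xi)+\sum_{\xi'}M_{Q'}(\xi')\ge0.\tag{2}$$

Orient the edges of $G$, and give $\mathbb Z^E$ its standard inner product, where $E$ is the edge set. Taking coboundaries of vertices identifies $-Q$ with the cut lattice $\Lambda\subset\mathbb Z^E$. Taking boundaries of faces identifies $-Q'$ with the cycle lattice $\Lambda'\subset\mathbb Z^E$.

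Each of these lattices is the orthogonal complement of the other. So the restriction maps from $\mathbb Z^E$ to $\Lambda^*$ and $\Lambda'^*$ are onto, and they identify both $\operatorname{Coker}q$ and $\operatorname{Coker}q'$ with
$$H=\mathbb Z^E/(\Lambda\oplus\Lambda').$$

Fix $\xi\in H$. Since $|H|=D$ is odd, the class $2\xi$ contains vectors with all coordinates odd. Choose a shortest such vector $c$, and reorient edges so that every $c_e$ is positive.

Every edge $e$ lies in a directed cycle or a directed cut (Minty [6]). Indeed, consider the set of vertices reachable from the head of $e$ by directed paths. If it contains the tail of $e$, we get a directed cycle. Otherwise, the edges between this set and its complement all point into it, and they include $e$.

Let $z\in\Lambda\cup\Lambda'$ be the indicator vector of this cycle or cut. Minimality of $c$ gives
$$0\le|c-2z|^2-|c|^2=-4\sum_{f:\,z_f=1}(c_f-1).$$
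Hence $c_e=1$. Since $e$ was arbitrary, $|c|^2=|E|=\operatorname{rk}\Lambda+\operatorname{rk}\Lambda'$.

The restrictions $\kappa,\kappa'$ of $c$ to $\Lambda,\Lambda'$ are characteristic and represent $2\xi$. They satisfy $Q^*(\kappa,\kappa)+Q'^*(\kappa',\kappa')=-|c|^2$. Thus $M_Q(\xi)+M_{Q'}(\xi)\ge0$, and summing over $H$ gives (2). ∎

Because we sum over all classes, we never need to compare the combinatorial and topological identifications of the two cokernels.

## 4. Consecutive integer surgeries

Fix any knot $C\subset S^3$. For $m\ge1$, let $X_m$ be $B^4$ with a 2-handle attached along $C$ with framing $-m$. Put $Y_m=\partial X_m=S^3_{-m}(C)$.

For $x\in\mathbb Z$, let $\mathfrak s_x$ be the spin^c structure on $X_m$ whose Chern class takes the value $m-2x$ on the generator of $H_2(X_m)$. The restrictions $\mathfrak s_x|_{Y_m}$ identify $\operatorname{Spin}^c(Y_m)$ with $\mathbb Z/m$, and $\bar{\mathfrak s}_x=\mathfrak s_{m-x}$. So $d_m(x)=d(Y_m,\mathfrak s_x|_{Y_m})$ is an even function of period $m$. Put

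$$A_m(x)=\delta(X_m,\mathfrak s_x)=d_m(x)+\frac{(m-2x)^2}{4m}-\frac14 .$$

**Proposition 3.** *For $n\ge2$ and $1\le x\le(n-1)/2$, we have $A_{n-1}(x)=A_n(x)$.*

*Proof.* Attach a 2-handle to $X_n$ along a meridian of $C$ with framing $-1$. The result is $P=X_n\cup Z$, where $Z$ is a cobordism from $Y_n$ to $Y_{n-1}$. The handles give a basis $h,e$ of $H_2(P)$ with
$$h^2=-n,\qquad h\cdot e=1,\qquad e^2=-1.$$
Blowing down gives $P\cong X_{n-1}\#\overline{\mathbb{CP}}{}^2$, with $h+e$ generating $H_2(X_{n-1})$. In particular, $P$ and $Z$ are negative definite.

The spin^c structures on $P$ are the $\mathfrak s_{x,y}$, for $(x,y)\in\mathbb Z^2$, given by
$$c_1(h+e)=n-1-2x,\qquad c_1(h)=n-2y.$$
Then $c_1(e)=-1-2(x-y)$, so

$$\delta(P,\mathfrak s_{x,y})=A_{n-1}(x)+(x-y)(x-y+1).\tag{3}$$

Every spin^c structure on $Z$ is the restriction of some $\mathfrak s_{x,y}$, because every one on $Y_n$ extends over $X_n$. By (D3), its defect is

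$$\begin{aligned}\Delta(x,y)&=A_{n-1}(x)-A_n(y)+(x-y)(x-y+1)\\
&=d_{n-1}(x)-d_n(y)+\frac{(nx-(n-1)y)^2}{n(n-1)}-\frac14 .\end{aligned}\tag{4}$$

By (D1), $\Delta\ge0$. Let $S\subset\mathbb Z^2$ be its zero set. We must show that $(x,x)\in S$ for $1\le x\le(n-1)/2$.

**Step 1: $S$ is symmetric and monotone.** By the second line of (4), $S$ is invariant under negation and under translation by $(n-1,n)$. For $(x,y),(x',y')\in S$, the first line gives
$$0\le\Delta(x,y')+\Delta(x',y)-\Delta(x,y)-\Delta(x',y')=2(x'-x)(y'-y).$$
This is the usual exchange argument for a quadratic cost. It shows that

$$(x,y),(x',y')\in S\ \text{ and }\ x<x'\quad\Longrightarrow\quad y\le y'.\tag{5}$$

**Step 2: $S$ contains a matching.** Let $J$ be the mirror of $C$, so that $-Y_m=S^3_m(J)$. The attaching circle and the belt circle of the handle of $Z$ are isotopic to the cores of the filling tori of $Y_n$ and $Y_{n-1}$. So $Z$, viewed upside down, is the second cobordism in (H3).

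The first cobordism in (H3) has $b_2^+=1$, and $HF^+(S^3)$ is a tower, so the first map is zero. Therefore
$$\sum_{\mathfrak s}F_{Z,\mathfrak s}:HF^+(-Y_{n-1})\longrightarrow HF^+(-Y_n)$$
is injective. (This observation also appears in the proof of [12, Lemma 4.5].)

By (D2), this map sends the span of the $n-1$ bottom elements of the towers into the span of the $n$ bottom elements. Its matrix on these spans has columns indexed by $\mathbb Z/(n-1)$ and rows indexed by $\mathbb Z/n$. By (D2) and (D3), an entry can be nonzero only if its column and row are the residues of some $(x,y)\in S$.

The matrix has a nonzero minor of size $n-1$. A nonzero term in the expansion of that minor picks one nonzero entry in each column, all in different rows. Using the translation invariance of $S$, we get integers $\mu(0),\dots,\mu(n-2)$, distinct modulo $n$, with $(x,\mu(x))\in S$.

Extend $\mu$ to $\mathbb Z$ by $\mu(x+n-1)=\mu(x)+n$. Then $\mu$ is injective and its graph lies in $S$. By (5), it is strictly increasing.

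**Step 3: locating the matching.** The function $g(x)=\mu(x)-x$ is nondecreasing, and $g(x+n-1)=g(x)+1$. We claim that

$$g(-1)\le0\le g(1).\tag{6}$$

By symmetry, $(0,-\mu(0))\in S$. If $\mu(1)\le0$, then $\mu(0)<0$, so this point and $(1,\mu(1))$ violate (5). If $\mu(-1)\ge0$, then $\mu(0)>0$, so this point and $(-1,\mu(-1))$ violate (5). This proves (6).

For $1\le x\le(n-1)/2$ it follows that
$$g(-x)\le0\le g(x)\le g(n-1-x)=g(-x)+1.$$
So $g(x)=0$ or $g(-x)=0$. Since $S=-S$, either case gives $(x,x)\in S$. ∎

## 5. Half-integer surgery and the proof of Theorem 1

Let $W$ be $X_n$ with a 2-handle attached along a meridian of $C$ with framing $-2$. Its form is $R$, and its boundary is $S^3_{-D/2}(C)$, where $D=2n-1$. For $i\in\mathbb Z/D=\operatorname{Coker}R$, put
$$t(i)=d(\partial W,i)-\gamma_D(i).$$
Conjugation gives $t(-i)=t(i)$, and (1) gives $t(i)\in2\mathbb Z_{\ge0}$.

**Lemma 4.** *For $n\ge2$ and $0\le x\le k$,*
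$$A_n(x)\le t(k\pm x)\le A_{n-1}(x).$$

The lower bound corresponds to [12, Lemma 4.3]. We prove both bounds together.

*Proof.* Add a split $(-1)$-framed unknot, with class $e'$, to the handle diagram of $P$. Slide the meridian over it. The meridian now has framing $-2$ and class $e+e'$. This exhibits nested negative-definite handlebodies
$$X_n\subset W\subset P\#\overline{\mathbb{CP}}{}^2 .$$

Extend $\mathfrak s_{x,x}$ over the blow-up in the two ways with $c_1(e')=\pm1$. By (3), both extensions have defect $A_{n-1}(x)$. Both restrict to $\mathfrak s_x$ on $X_n$. On $W$ they restrict to the covectors
$$\kappa=(a,b),\qquad a=n-2x,\quad b\in\{0,-2\}.$$
Since defects are nonnegative and additive,

$$A_n(x)\le\delta(W,\kappa)\le A_{n-1}(x).\tag{7}$$

Each of these two covectors has maximal square among the characteristic covectors in its class. Indeed, since $D$ is odd, the others have the form $\kappa+2Rw$ with $w=(p,r)\in\mathbb Z^2$. Passing to such a covector changes the square by $4(\kappa(w)+R(w,w))$. As $|a-1|\le n-1$ and $|b+1|=1$,
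$$\kappa(w)=(a-1)p+(p-r)+(b+1)r\le(n-1)p^2+(p-r)^2+r^2=-R(w,w).$$
Hence, by (1), $\delta(W,\kappa)=t(i)$, where $2i=[\kappa]$.

The class of $(a,b)$ in $\mathbb Z/D$ is $a+nb$, so our two classes are $n-2x$ and $-n-2x$.

- If $n=2k$, these are $2(k-x)$ and $-2(k+x)$.
- If $n=2k+1$, they are congruent modulo $D=4k+1$ to $-2(k+x)$ and $2(k-x)$.

In both cases the two defects in (7) are $t(k-x)$ and $t(k+x)$. ∎

**Proof of Theorem 1.** We recall Montesinos's trick [16]. A crossing change replaces a rational tangle of slope $1$ by one of slope $-1$. The double cover of each tangle is a solid torus, and the two meridians have intersection number $\pm2$. The branched double cover of the unknot is $S^3$. So $\Sigma(K)$ is $p/2$ surgery on a knot in $S^3$, and $|p|=|H_1(\Sigma(K))|=D$.

Let $Y$ be as in §3. After mirroring the surgery knot if necessary, we obtain a knot $C$ and a sign $\epsilon$ with
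$$\partial W=S^3_{-D/2}(C)\cong-\epsilon Y.$$
Let $\phi$ be the induced isomorphism
$$\mathbb Z/D=H^2(\partial W)\cong H^2(Y)=\operatorname{Coker}q.$$
Proposition 2 and (H1) give $d(\partial W,i)=-\epsilon M_Q(\phi(i))$. Thus $T=t$, which proves (i) and (ii).

By Proposition 3 and Lemma 4,
$$T(k-x)=A_n(x)=T(k+x)\qquad\text{for }1\le x\le(n-1)/2.$$
Put $i=k-x$. This range becomes $1\le i<k$ when $n=2k$, and $0\le i<k$ when $n=2k+1$. This proves (iii). ∎

## 6. Complement: monotonicity

The same argument gives the remaining conditions of [12, Theorem 8.4] and [8, Theorem 3].

**Proposition 5.** *For every knot $C$ and $0\le i<k$, we have $t(i)\le t(i+1)\le t(i)+2$. In particular, this holds for the function $T$ constructed above.*

*Proof.* We may assume $n\ge2$. First we extend Proposition 3 to $x=0$. The function $g$ increases by at most $1$ at each step, so (6) gives $|\mu(0)|\le1$. By symmetry, $\Delta(0,0)=0$ or $\Delta(0,1)=0$.

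Apply Proposition 3 and the nonnegativity of (4) with $n+1$ in place of $n$. They give $A_n(1)=A_{n+1}(1)\le A_n(0)$. Hence $0\le\Delta(0,0)\le\Delta(0,1)$. So $\Delta(0,0)=0$, that is, $A_{n-1}(0)=A_n(0)$.

For each $x\ge0$, the numbers $A_m(x)$ with $m\ge\max(1,2x)$ therefore have a common value $A(x)$. For large $n$, the inequalities $\Delta(x,x+1)\ge0$ and $\Delta(x+1,x)\ge0$ read
$$A(x+1)\le A(x)\le A(x+1)+2.$$

Lemma 4 gives $t(k-x)=A(x)$ for $0\le x\le(n-1)/2$. This settles every case except $n=2k$, $i=0$. In that case $A_{n-1}(k)=A_{n-1}(k-1)$ by conjugation, so Lemma 4 gives
$$A(k)\le t(0)\le A(k-1)=t(1)\le A(k)+2.\qquad∎$$

## References

1. S. Akbulut and R. Kirby, *Branched covers of surfaces in 4-manifolds*, Math. Ann. 252 (1980), 111–131.
2. J. Gibbons, *Deficiency symmetries of surgeries in $S^3$*, arXiv:1304.0367.
3. C. McA. Gordon and R. A. Litherland, *On the signature of a link*, Invent. Math. 47 (1978), 53–69.
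4. J. E. Greene, *Lattices, graphs, and Conway mutation*, Invent. Math. 192 (2013), 717–750; arXiv:1103.0487.
5. D. McCoy, *Alternating knots with unknotting number one*, Adv. Math. 305 (2017), 757–802; arXiv:1312.1278.
6. G. J. Minty, *Monotone networks*, Proc. Roy. Soc. London Ser. A 257 (1960), 194–212.
7. Y. Ni and Z. Wu, *Cosmetic surgeries on knots in $S^3$*, J. Reine Angew. Math. 706 (2015), 1–17; arXiv:1009.4720.
8. B. Owens and S. Strle, *Immersed disks, slicing numbers and concordance unknotting numbers*, Comm. Anal. Geom. 24 (2016), 1107–1138; arXiv:1311.6702.
9. P. Ozsváth and Z. Szabó, *Absolutely graded Floer homologies and intersection forms for four-manifolds with boundary*, Adv. Math. 173 (2003), 179–261.
10. P. Ozsváth and Z. Szabó, *Holomorphic disks and three-manifold invariants: properties and applications*, Ann. of Math. 159 (2004), 1159–1245.
11. P. Ozsváth and Z. Szabó, *Lectures on Heegaard Floer homology*, in Floer Homology, Gauge Theory, and Low-Dimensional Topology, Clay Math. Proc. 5 (2006), 29–70.
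12. P. Ozsváth and Z. Szabó, *Knots with unknotting number one and Heegaard Floer homology*, Topology 44 (2005), 705–745.
13. P. Ozsváth and Z. Szabó, *On the Heegaard Floer homology of branched double-covers*, Adv. Math. 194 (2005), 1–33.
14. P. Ozsváth and Z. Szabó, *Holomorphic triangles and invariants for smooth four-manifolds*, Adv. Math. 202 (2006), 326–400.
15. P. Ozsváth and Z. Szabó, *Knot Floer homology and rational surgeries*, Algebr. Geom. Topol. 11 (2011), 1–68.
16. J. M. Montesinos, *Surgery on links and double branched covers of $S^3$*, in Knots, Groups, and 3-Manifolds, Ann. of Math. Studies 84 (1975), 227–259.
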